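\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\m}{{\sf m}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CD}{{\sf CD}}
\newcommand{\AVR}{{\sf AVR}}

\begin{document}

\title[A direct proof of the sharp isoperimetric inequality]
{A direct proof of the sharp isoperimetric inequality under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp isoperimetric inequality of Balogh and Krist\'aly in $\CD(0,N)$ spaces with Euclidean volume growth. It starts from the definition of the $\CD(0,N)$ condition, takes a single limit, and quotes no theorem about such spaces. The sharpness of the constant is shown without using curvature. As applications, we recover the sharp Sobolev and Rayleigh-Faber-Krahn inequalities on Riemannian manifolds, and we settle their equality cases without the isoperimetric rigidity theorem.
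\end{abstract}
\maketitle

\section{Introduction}

On Riemannian manifolds with nonnegative Ricci curvature, the best isoperimetric constant is determined by the volume of large balls. This was proved in dimension three by Agostiniani, Fogagnolo and Mazzieri \cite{AFM}, using mean curvature flow, and in all dimensions by Brendle \cite{Brendle}, using the ABP-method. Balogh and Krist\'aly \cite{BK} used optimal transport to extend the result to the $\CD(0,N)$ spaces of Lott and Villani \cite{LV} and Sturm \cite{Sturm1,Sturm2}.

Two further approaches apply to smaller classes of spaces. Cavalletti and Manini \cite{CM} use localization in essentially non-branching spaces, while Antonelli, Pasqualetto, Pozzetta and Semola \cite{APPS} use the concavity of the isoperimetric profile in noncollapsed ${\sf RCD}$ spaces; see also Pozzetta \cite{Pozzetta}. Both methods describe the equality cases, at the price of much more theory. For the inequality itself, the simplest earlier proof known to us is that of \cite{BK}, and our purpose is to simplify it.

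Let $(M,d)$ be a complete separable metric space with a locally finite Borel measure $\m$ of full support. We write $B_x(r)$ for open balls, $\Omega_\eps=\{x\in M:{\rm dist}(x,\Omega)<\eps\}$, and
$$\m^+(\Omega)=\liminf_{\eps\to0^+}\frac{\m(\Omega_\eps\setminus\Omega)}{\eps}$$
for the \textit{Minkowski content}. Given $N>1$, put $\omega_N=\pi^{N/2}/\Gamma(1+N/2)$. The space has \textit{Euclidean volume growth} if
\begin{equation}\label{theta}
\theta:=\left(\omega_N\AVR_{M,d,\m}\right)^{\frac1N}=\lim_{R\to\infty}\frac{\m(B_x(R))^{\frac1N}}{R}\in(0,\infty).
\end{equation}
This formula defines the \textit{asymptotic volume ratio} $\AVR_{M,d,\m}$. The limit does not depend on $x$, and in a $\CD(0,N)$ space it always exists and is finite, see Remark \ref{rem-limit}. The main theorem of \cite{BK} is the following.

\begin{theorem}[Balogh and Krist\'aly]\label{main}
If $(M,d,\m)$ is a $\CD(0,N)$ space, $N>1$, with Euclidean volume growth, then all bounded Borel sets $\Omega\subset M$ satisfy
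\begin{equation}\label{isop}
\m^+(\Omega)\geq N\omega_N^{\frac1N}\AVR_{M,d,\m}^{\frac1N}\,\m(\Omega)^{\frac{N-1}{N}}.
\end{equation}
In each such space, the constant in \eqref{isop} is the largest possible.
\end{theorem}

We shall prove that, for every Borel set $\Omega$ of positive measure and \textit{every} $\eps>0$,
\begin{equation}\label{enlarge}
\m(\Omega_\eps)^{\frac1N}\geq\m(\Omega)^{\frac1N}+\theta\eps.
\end{equation}

The proof in \cite{BK} applies Sturm's Brunn-Minkowski inequality to a set of intermediate points, differentiates in the interpolation time, and then lets a radius tend to infinity. Its sharpness part relies on the generalized Bishop-Gromov inequality. We need neither of these theorems, nor the representation of Wasserstein geodesics by measures on paths. A quadratic identity shows that one interpolating measure is concentrated on $\Omega_\eps$, and H\"older's inequality gives \eqref{enlarge} after a single limit. For the sharpness, we pick a closed ball that maximizes a function of its radius.

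The gain is one of economy, and we do not claim a new geometric principle. Transporting $\Omega$ to a large ball is the idea of \cite{BK}. Bounding the entropy of an interpolant by the measure of a set carrying it is how McCann \cite{McCann} and Sturm \cite{Sturm2} prove Brunn-Minkowski inequalities. Stopping at a time of order $\eps/R$ already occurs in the rigidity arguments of \cite[\S2.2]{BK} and of Han \cite[\S3.2]{Han}; the latter contains a dimension-free analogue of \eqref{enlarge}. Our sharpness argument is a form of the classical principle that isoperimetry forces volume growth.

The two applications stated in the introduction of \cite{BK} can be simplified as well. Let $(M,g)$ be a complete, connected Riemannian manifold of dimension $n\geq2$ with ${\sf Ric}\geq0$ and $\AVR_g:=\AVR_{M,d_g,{\rm Vol}_g}>0$, where $N=n$. For $1<p<n$, set $p^\star=\frac{np}{n-p}$ and $\dot W^{1,p}(M)=\{u\in L^{p^\star}(M):|\nabla_gu|\in L^p(M)\}$, and let ${\sf AT}(n,p)$ be the best Sobolev constant of $\mathbb R^n$.

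\begin{theorem}\label{sobolev}
For $(M,g)$ and $p$ as above, all $u\in\dot W^{1,p}(M)$ satisfy
\begin{equation}\label{sob}
\|u\|_{L^{p^\star}(M)}\leq{\sf AT}(n,p)\,\AVR_g^{-\frac1n}\,\|\nabla_gu\|_{L^p(M)}.
\end{equation}
The constant is sharp. It is attained by some $u\neq0$ exactly when $(M,g)$ is isometric to $\mathbb R^n$.
\end{theorem}

\begin{theorem}\label{faber}
Let $(M,g)$ be as above, and let $j$ be the first positive zero of the Bessel function $J_{n/2-1}$. The first Dirichlet eigenvalue of a smooth bounded open set $\Omega\subset M$ satisfies
\begin{equation}\label{rfk}
\lambda_1(\Omega)\geq j^2(\omega_n\AVR_g)^{\frac2n}\,{\rm Vol}_g(\Omega)^{-\frac2n}.
\end{equation}
The constant is sharp. Equality occurs exactly when $(M,g)$ is isometric to $\mathbb R^n$ and $\Omega$ is a ball.
\end{theorem}

In \cite{BK}, both equality cases are deduced from Brendle's classification of the sets that attain equality in \eqref{isop}. We avoid this classification. We also do not assume that the Sobolev extremal is nonnegative and of class $\mathcal C^n$, as is done there; these restrictions were already removed by Nobili and Violo \cite{NV}.

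Section \ref{sec2} contains the entire proof of Theorem \ref{main}. Section \ref{sec3} concerns only the two applications.

\section{The sharp isoperimetric inequality in $\CD(0,N)$ spaces}\label{sec2}

For probability measures with finite second moments, $W_2(\mu_0,\mu_1)^2$ is the infimum of $\mathbb E\,d(X,Y)^2$ over all couplings $(X,Y)$ of $\mu_0$ and $\mu_1$. By definition, in a $\CD(0,N)$ space any two such measures $\mu_0=\rho_0\m$ and $\mu_1=\rho_1\m$ are joined by a constant speed $W_2$-geodesic $\mu_s=\rho_s\m$, $s\in[0,1]$, along which
\begin{equation}\label{CD}
\int_M\rho_s^{1-\frac1N}\dd\m\geq(1-s)\int_M\rho_0^{1-\frac1N}\dd\m+s\int_M\rho_1^{1-\frac1N}\dd\m.
\end{equation}
(If $\mu_s$ is allowed to have a singular part, the proof below is unchanged.)

We use only the two facts by which one checks that $W_2$ is a distance. First, the infimum is attained. Second, a coupling of $\mu,\mu'$ and a coupling of $\mu',\mu''$ can be glued, i.e., realized as $(X,Z)$ and $(Z,Y)$ on one probability space. See Villani \cite[Theorem 4.1 and Chapter 1]{Villani}.

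\medskip

{\it Proof of inequalities \eqref{enlarge} and \eqref{isop}.}
Let $\Omega$ be a bounded Borel set with $\m(\Omega)>0$; for null sets \eqref{isop} is trivial. Fix $x_0\in\Omega$ and $R>\eps>0$, and put
$$s=\frac{\eps}{R+{\rm diam}\,\Omega}\in(0,1).$$
Let $\mu_0$ and $\mu_1$ be the normalized restrictions of $\m$ to $\Omega$ and to $B_{x_0}(R)$. Let $\mu_s$ be as in \eqref{CD}, and write $W=W_2(\mu_0,\mu_1)$.

Glue an optimal coupling $(X,Z)$ of $\mu_0,\mu_s$ to an optimal coupling $(Z,Y)$ of $\mu_s,\mu_1$. The distances $a=d(X,Z)$, $b=d(Z,Y)$ and $c=d(X,Y)$ satisfy
$$\mathbb Ea^2=s^2W^2,\qquad\mathbb Eb^2=(1-s)^2W^2,\qquad\mathbb Ec^2\geq W^2,\qquad|c-a|\leq b.$$
Consequently,
\begin{align*}
\mathbb E(a-sc)^2&=(1-s)\,\mathbb Ea^2+s\,\mathbb E(c-a)^2-s(1-s)\,\mathbb Ec^2\\
&\leq\big[(1-s)s^2+s(1-s)^2-s(1-s)\big]W^2=0.
\end{align*}
Thus, almost surely, $X\in\Omega$ and $d(X,Z)=sc<s(R+{\rm diam}\,\Omega)=\eps$. Hence $\mu_s$ is concentrated on $\Omega_\eps$, and H\"older's inequality and \eqref{CD} give
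\begin{equation}\label{key}
\m(\Omega_\eps)^{\frac1N}\geq\int_M\rho_s^{1-\frac1N}\dd\m\geq(1-s)\,\m(\Omega)^{\frac1N}+\eps\,\frac{\m(B_{x_0}(R))^{\frac1N}}{R+{\rm diam}\,\Omega}.
\end{equation}
As $R\to\infty$ we have $s\to0$, and \eqref{key} becomes \eqref{enlarge}. (For unbounded sets, \eqref{enlarge} follows by exhaustion.) Finally, by the convexity of $t\mapsto t^N$,
\begin{equation}\label{shell}
\m(\Omega_\eps\setminus\Omega)\geq\big(\m(\Omega)^{\frac1N}+\theta\eps\big)^N-\m(\Omega)\geq\eps N\theta\,\m(\Omega)^{\frac{N-1}{N}}
\end{equation}
for every $\eps>0$, which proves \eqref{isop}.

\medskip

{\it Sharpness of \eqref{isop}.}
Let $\kappa>\theta$, $x_0\in M$ and $K_r=\{x\in M:d(x_0,x)\leq r\}$. The function $r\mapsto\m(K_r)$ is nondecreasing and right-continuous, so
$$r\mapsto\m(K_r)^{\frac1N}-\kappa r$$
is upper semicontinuous. It tends to $-\infty$ by \eqref{theta}, and therefore attains its maximum over $[1,\infty)$ at some $r$. For $\Omega=K_r$ we have $\m(\Omega)>0$ and $\Omega_\eps\subset K_{r+\eps}$, whence
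$$\m(\Omega_\eps)^{\frac1N}\leq\m(\Omega)^{\frac1N}+\kappa\eps\quad\text{for all }\eps>0.$$
Thus $\m^+(\Omega)\leq N\kappa\,\m(\Omega)^{\frac{N-1}{N}}$. Since $\kappa>\theta$ is arbitrary, the constant $N\theta$ cannot be increased. This completes the proof of Theorem \ref{main}. \hfill$\square$

\begin{remark}\label{rem-limit}\rm
The Bishop-Gromov inequality is not hidden in the definition of $\theta$. Indeed, take $\Omega=B_{x_0}(\eps)$ with $\eps$ so small that $\m(\Omega_\eps)<\infty$. The proof of \eqref{key} applies with $B_{x_0}(R)$ replaced by any Borel subset of it of finite positive measure. Since $\m$ is $\sigma$-finite, this gives $\m(B_{x_0}(R))=O(R^N)$.

We may therefore define $\theta<\infty$ as the upper limit in \eqref{theta}, and \eqref{enlarge} still follows from \eqref{key}. Applying it to $\Omega=B_x(\eta)$ and $\eps=r-\eta$, and letting $\eta\to0$, we get
\begin{equation}\label{balls}
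\m(B_x(r))\geq\theta^Nr^N\quad\text{for all }x\in M,\ r>0.
\end{equation}
In particular, the upper limit is a limit.
\end{remark}

\section{Sharp and rigid functional inequalities on manifolds with ${\sf Ric}\geq0$}\label{sec3}

Let $(M,g)$ be as in Theorem \ref{sobolev}. It is a $\CD(0,n)$ space, see \cite{CEMS} and \cite[Theorem 1.7]{Sturm2}. We work with the measures
$$\m=\AVR_g^{-1}\,{\rm Vol}_g\ \text{ on }M,\qquad{\rm d}\nu=n\omega_nr^{n-1}\dd r\ \text{ on }(0,\infty),$$
so that $\theta=\omega_n^{1/n}$. Every nonnegative $f\in W^{1,1}(M)$ satisfies
\begin{equation}\label{L1}
\int_M|\nabla_gf|\dd\m\geq n\omega_n^{\frac1n}\int_0^\infty\m(\{f>t\})^{\frac{n-1}{n}}\dd t.
\end{equation}
To see this, we follow Bobkov and Houdr\'e \cite{BH}. If $f\in\mathcal C_0^\infty(M)$, then $f_\eps(x)=\sup_{B_x(\eps)}f$ has superlevel sets $\{f>t\}_\eps$. Integrating \eqref{shell} in $t$ shows that $\eps^{-1}\int_M(f_\eps-f)\dd\m$ is at least the right hand side of \eqref{L1}, and we let $\eps\to0$. The general case follows by density and Fatou's lemma.

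\subsection{The P\'olya-Szeg\H o inequality and its equality case}
Let $u\geq0$ be such that $V(t)=\m(\{u>t\})$ is finite for all $t>0$, and set
$$h(r)=\inf\{t\geq0:V(t)\leq\omega_nr^n\},\qquad r>0.$$
Then $h$ is nonincreasing and right-continuous, and $u^\star(x)=h(|x|)$ has the same distribution function on $\mathbb R^n$ as $u$ has on $(M,\m)$.

The inequality below is that of \cite[Proposition 3.1]{BK}. For its equality case, we use the volume radius of the superlevel sets as a distance function. This device comes from the Euclidean theory, see Brothers and Ziemer \cite{BZ} and Ferone and Volpicelli \cite{FV}.

\begin{proposition}\label{PS}
Assume in addition that $u\in W^{1,1}_{\rm loc}(M)$ and $|\nabla_gu|\in L^p(M)$, where $1<p<\infty$. Then $h$ is locally absolutely continuous on $(0,\infty)$ and
\begin{equation}\label{ps}
\int_{\mathbb R^n}|\nabla u^\star|^p\dd x=\int_0^\infty|h'|^p\dd\nu\leq\int_M|\nabla_gu|^p\dd\m.
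\end{equation}
Suppose that equality holds, and that the restriction of $h$ to some interval $(0,\delta]$ is of class $\mathcal C^1$ with negative derivative. Then $(M,g)$ is isometric to $\mathbb R^n$, and $\{u>h(\delta)\}$ is a ball of radius $\delta$ up to a null set.
\end{proposition}

{\it Proof.}
Put $\tau(x)=(V(u(x))/\omega_n)^{1/n}\in[0,\infty]$ and $S=\{\nabla_gu\neq0\}$. By the right-continuity of $V$,
\begin{equation}\label{tau}
\tau(x)\leq r\iff u(x)\geq h(r).
\end{equation}
Let $0<r<r'$ and $E=\{h(r')<u<h(r)\}$. Since $\nabla_gu=0$ a.e.\ on each level set of $u$, the sets $S\cap E$ and $S\cap\{r<\tau\leq r'\}$ agree up to a null set. Moreover, $V(h(r'))\leq\omega_n(r')^n$, and $V(t)>\omega_nr^n$ for $0\leq t<h(r)$. Hence
$$\m(E)\leq\nu((r,r']),\qquad\int_E|\nabla_gu|\dd\m\geq n\omega_nr^{n-1}\big(h(r)-h(r')\big),$$
the second estimate being \eqref{L1} for $f=\min\{(u-h(r'))_+,h(r)-h(r')\}$. By subdividing intervals, we obtain two inequalities between measures on $(0,\infty)$:
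$$\tau_\#({\bf 1}_S\m)\leq\nu,\qquad\tau_\#(|\nabla_gu|\m)\geq n\omega_nr^{n-1}(-{\rm d}h).$$
Together they show that ${\rm d}h$ does not charge null sets, so $h$ is locally absolutely continuous.

Let $w\in L^p(\nu)$ be a Borel function with $0\leq w\leq|h'|$, and set $w(0)=w(\infty)=0$. The last display and Young's inequality give
$$p\int_0^\infty w^p\dd\nu\leq p\int_Sw(\tau)^{p-1}|\nabla_gu|\dd\m\leq\int_M|\nabla_gu|^p\dd\m+(p-1)\int_0^\infty w^p\dd\nu.$$
Letting $w$ increase to $|h'|$ proves \eqref{ps}.

Under the additional assumptions, we may take $w=|h'|$, and equality in Young's inequality forces $|\nabla_gu|=w(\tau)$ a.e.\ on $S$. For $0<\eta<\delta$, the function $h$ is a $\mathcal C^1$ diffeomorphism of $[\eta,\delta]$ onto its image, and by \eqref{tau},
$$\min\{\max\{\tau,\eta\},\delta\}=h^{-1}\big(\min\{\max\{u,h(\delta)\},h(\eta)\}\big).$$
By the chain rule, the gradient of this function has norm at most $1$ a.e. Letting $\eta\to0$, we find a $1$-Lipschitz function $\sigma\geq0$ equal a.e.\ to $\min\{\tau,\delta\}$. For $0<r\leq\delta$, the set $\{\sigma<r\}$ agrees a.e.\ with $\{u>h(r)\}$, and so has measure $\omega_nr^n$. In particular, $\inf\sigma=0$.

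The set $\{\sigma\leq\delta/2\}$ is bounded: otherwise $\{\sigma<\delta\}$ would contain infinitely many disjoint balls of radius $\delta/2$, contradicting \eqref{balls}. Thus $\sigma(o)=0$ for some $o\in M$. Then $B_o(r)\subset\{\sigma<r\}$, so
$${\rm Vol}_g(B_o(r))\leq\AVR_g\,\omega_nr^n,\qquad0<r\leq\delta.$$
Letting $r\to0$ gives $\AVR_g\geq1$. By the equality case of the classical Bishop-Gromov comparison, $(M,g)$ is isometric to $\mathbb R^n$. Finally, the sets $B_o(\delta)\subset\{\sigma<\delta\}$ have the same measure. \hfill$\square$

\subsection{Sobolev and Rayleigh-Faber-Krahn inequalities}
As in \cite{BK}, we rely on two Euclidean facts.
\begin{itemize}
\item[(a)] The nonzero, nonnegative radial extremals of the Sobolev inequality in $\dot W^{1,p}(\mathbb R^n)$ are the functions $(\alpha+\beta|x|^{p/(p-1)})^{1-n/p}$ with $\alpha,\beta>0$; see \cite{Aubin,Talenti,CNV}.
\item[(b)] The ball $\{|x|<\delta\}$ has first Dirichlet eigenvalue $j^2/\delta^2$. The eigenspace is spanned by $|x|^{1-n/2}J_{n/2-1}(j|x|/\delta)$, whose radial derivative is negative for $0<|x|\leq\delta$.
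\end{itemize}
By cut-off and scaling, the best constants in (a), and in (b) with $\delta=1$, are approached by functions $\varphi(|x|)$, where $\varphi\in\mathcal C^1([0,\infty))$ vanishes on $[1,\infty)$.

For such a $\varphi$, put $u_R=\varphi(d_g(x_0,\cdot)/R)$; similar test functions are used in \cite{BK} and by Krist\'aly \cite{Kristaly}. By \eqref{theta}, the image of $R^{-n}\m$ under $d_g(x_0,\cdot)/R$ converges vaguely to $\nu$ on $[0,\infty)$. Therefore, for every $q\geq1$, as $R\to\infty$,
\begin{equation}\label{blowdown}
R^{-n}\int_M|u_R|^q\dd\m\to\int_0^\infty|\varphi|^q\dd\nu,\qquad R^{q-n}\int_M|\nabla_gu_R|^q\dd\m\to\int_0^\infty|\varphi'|^q\dd\nu.
\end{equation}

\medskip

{\it Proof of Theorem \ref{sobolev}.}
Replacing $u$ by $|u|$, we may assume that $u\geq0$. By Proposition \ref{PS}, $u^\star\in\dot W^{1,p}(\mathbb R^n)$, the origin being removable since $n\geq2$, and
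$$\|u\|_{L^{p^\star}(\m)}=\|u^\star\|_{L^{p^\star}(\mathbb R^n)}\leq{\sf AT}(n,p)\|\nabla u^\star\|_{L^p(\mathbb R^n)}\leq{\sf AT}(n,p)\|\nabla_gu\|_{L^p(\m)}.$$
As $\frac1p-\frac1{p^\star}=\frac1n$, this is \eqref{sob}. By \eqref{blowdown}, the Sobolev quotient of $u_R$ with respect to $\m$ tends to that of $\varphi(|x|)$, so the constant is sharp.

If $u\neq0$ gives equality, then equality holds in \eqref{ps} and $u^\star$ is one of the functions in (a). By Proposition \ref{PS}, $(M,g)$ is isometric to $\mathbb R^n$. The converse follows from (a). \hfill$\square$

\medskip

{\it Proof of Theorem \ref{faber}.}
Define $\delta$ by $\m(\Omega)=\omega_n\delta^n$, and let $u\geq0$ be a first eigenfunction of $\Omega$, extended by zero. Then $h=0$ on $[\delta,\infty)$, so \eqref{ps} and (b) give $\lambda_1(\Omega)\geq j^2/\delta^2$, which is \eqref{rfk}.

For the sharpness, choose smooth open sets $U_R$ with $\overline{B_{x_0}(R)}\subset U_R\subset B_{x_0}(R+1)$. Testing with $u_R$ and using \eqref{blowdown}, we get
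$$\limsup_{R\to\infty}\lambda_1(U_R)\,\m(U_R)^{\frac2n}\leq\omega_n^{\frac2n}\inf_{\varphi\neq0}\frac{\int_0^\infty|\varphi'|^2\dd\nu}{\int_0^\infty\varphi^2\dd\nu}=\omega_n^{\frac2n}j^2.$$

If equality holds in \eqref{rfk}, then it holds in \eqref{ps}, and $u^\star$ is a positive multiple of the function in (b). By Proposition \ref{PS}, $(M,g)$ is isometric to $\mathbb R^n$, and $\{u>0\}\subset\Omega$ is a ball of radius $\delta$ up to a null set. Since $\Omega$ is smooth and has the same volume, it is this ball. The converse follows from (b). \hfill$\square$

\end{document}
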